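\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand\definand[1]{\textbf{#1}}
\newcommand\cD{\mathcal{D}}
\newcommand\cT{\mathcal{T}}
\newcommand\rs{\mathbf{t}}
\newcommand\id{\mathrm{id}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\refs{\sqsubset}
\newcommand\viso{\equiv}
\newcommand\dualL[1]{{#1}^{\bot}}
\newcommand\dualR[1]{{}^{\bot}{#1}}
\newcommand\triple[3]{\{#1\}\,#2\,\{#3\}}

\title{Isbell Duality for Type Refinement Systems\\ by Cut and Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

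\begin{document}

\maketitle

\begin{abstract}
Melliès and Zeilberger attach a positive and a negative presheaf to each object in the domain of a functor, and prove that each is the dual of the other.
Their proof passes through the closed monoidal structure on presheaves and a theorem about adjunctions of refinement systems.
We give a short proof which needs no auxiliary result, only the axioms for categories and functors.
Once redundant indices are dropped, an element of either dual is an operation on morphisms that commutes with composition on one side.
Yoneda's device of evaluating at the identity then shows that it is composition with a unique derivation on the other side.
We recover the two negative encodings of a pushforward, and show that each of them characterizes pushforwards.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the main theorem of \cite{mz15isbell}, which belongs to the approach to type systems developed by Melliès and Zeilberger in \cite{mz15popl}.
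We use their vocabulary.

\begin{definition}
Any functor $\rs : \cD \to \cT$ is called a \definand{refinement system}.
We write $Q \refs B$, and call $Q$ a \definand{refinement} of $B$, when $\rs Q = B$.
\end{definition}

\begin{definition}
A \definand{judgment} $(P,c,Q)$ consists of objects $P,Q$ of $\cD$ and a morphism $c : \rs P \to \rs Q$.
Its \definand{derivations} are the elements of
$$\cD(P,c,Q) = \{\, \alpha : P \to Q \mid \rs\alpha = c \,\}.$$
\end{definition}

\noindent
The derivations ending at $Q$ form a presheaf $Q^+$, and those starting at $Q$ form a presheaf $Q^-$.
The duality theorem \cite[Theorem~4.8]{mz15isbell} says that either can be recovered from the other:\footnote{Numbered references and comparisons are to the preprint of January 2015, not to the text of the later journal version.}
$$
Q^- \viso \dualL{(Q^+)} \qquad\text{and}\qquad Q^+ \viso \dualR{(Q^-)}.
$$
For $\cT = 1$ this is the conjugacy of representable functors, in the sense which goes back to \cite{isbell60} (see \cite[\S2]{averyleinster}).

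Hoare Logic, a running example in \cite{mz15isbell}, suggests how little a proof should require.
There a judgment is a triple $\triple{P}{c}{Q}$.
If we only record which triples are valid, the first isomorphism says that $\triple{Q}{d}{R}$ is valid exactly when the rule
$$
\infer{\triple{P}{c;d}{R}}{\triple{P}{c}{Q}}
$$
preserves validity for all $P$ and $c$.
In one direction we cut the premise against $\triple{Q}{d}{R}$.
In the other we apply the rule to the identity $\triple{Q}{\mathsf{skip}}{Q}$.
We will see that these two moves prove the whole theorem, for an arbitrary functor and with derivations taken into account.

The original proof, the only one we know in the literature, is a chain of six isomorphisms in the refinement system of presheaves.
It rests on seven earlier statements of \cite{mz15isbell}:
\begin{itemize}
\item presheaves form a closed monoidal refinement system with pullbacks and pushforwards (Proposition~3.1);
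\item $Q^+$ is representable, and so is a pushforward of the tensor unit (Propositions~3.9 and~3.2);
\item residuation turns pushforwards into pullbacks (Proposition~2.4), because right adjoints between refinement systems preserve pullbacks (Proposition~2.2, whose proof occupies the appendix);
\item pullbacks compose (Proposition~2.1), and $Q^-$ is a pullback of the presheaf of derivations (Lemma~4.7).
\end{itemize}
We bypass this chain by writing down the isomorphism and its inverse, and checking them in $\cD$.
The idea of evaluating at an identity is not ours: it is the usual proof of the Yoneda lemma \cite[III.2]{maclane}.
Our contribution is to observe that it can be applied directly to the morphisms of $\cD$, and that nothing then remains to be proved.

Section~\ref{sec:prelim} contains the definitions needed to state the theorem.
The entire proof is in Section~\ref{sec:theorem}.
In Section~\ref{sec:encodings} we check that the main application in \cite{mz15isbell}, the negative encoding of pushforwards, can also do without the calculus of residuals, and we add a converse.

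\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}

Fix a refinement system $\rs : \cD \to \cT$.
Composition is written in diagrammatic order, so that $\beta;\alpha$ is $\beta$ followed by $\alpha$.
Presheaves are contravariant and take values in $\Set$, which we choose large enough for $\cD$ and $\cT$ to be small.
We write $\Nat(\phi,\omega)$ for the set of natural transformations, and $F^*\omega$ for the precomposition of $\omega$ with a functor $F$.
The symbol $\viso$ denotes natural isomorphism of presheaves on the same category (``vertical isomorphism'').
All the constructions in this section come from \cite{mz15isbell}.

\subsection{The positive and negative representations}

\begin{definition}
Let $B$ be an object of $\cT$.
\begin{itemize}
\item The category $B^+$ has as objects the pairs $(P,c)$ with $c : \rs P \to B$.
Its morphisms into $(P,c)$ are
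$$\gamma : (P',\,\rs\gamma;c) \to (P,c), \qquad\text{one for each } \gamma : P' \to P \text{ in } \cD.$$
\item The category $B^-$ has as objects the pairs $(d,R)$ with $d : B \to \rs R$.
Its morphisms into $(d,R)$ are
$$\delta : (d;\rs\delta,\,R') \to (d,R), \qquad\text{one for each } \delta : R \to R' \text{ in } \cD.$$
\end{itemize}
In both cases composition is inherited from $\cD$.
\end{definition}

\noindent
We write $x \mapsto \gamma\cdot x$ for the action of $\gamma$ on a presheaf over $B^+$, and $y \mapsto y\cdot\delta$ for the action of $\delta$ on a presheaf over $B^-$.

\begin{definition}
The \definand{positive} and \definand{negative representations} of $Q \refs B$ are the presheaves over $B^+$ and $B^-$, respectively, given by
\begin{align*}
Q^+(P,c) &= \cD(P,c,Q), & \gamma\cdot\beta &= \gamma;\beta, \\
Q^-(d,R) &= \cD(Q,d,R), & \alpha\cdot\delta &= \alpha;\delta.
\end{align*}
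\end{definition}

\subsection{The dualization operators}

\begin{definition}\label{defn:dual}
Let $\phi$ be a presheaf over $B^+$.
Its \definand{dual} $\dualL{\phi}$ is the presheaf over $B^-$ whose elements at $(d,R)$ are the families of functions
$$
\theta : \phi(P,c) \to \cD(P,\,c;d,\,R), \quad\text{indexed by } (P,c), \qquad\text{such that } \theta(\gamma\cdot x) = \gamma;\theta(x).
$$
The action is $(\theta\cdot\delta)(x) = \theta(x);\delta$.

Let $\psi$ be a presheaf over $B^-$.
Its \definand{dual} $\dualR{\psi}$ is the presheaf over $B^+$ whose elements at $(P,c)$ are the families of functions
$$
\kappa : \psi(d,R) \to \cD(P,\,c;d,\,R), \quad\text{indexed by } (d,R), \qquad\text{such that } \kappa(y\cdot\delta) = \kappa(y);\delta.
$$
The action is $(\gamma\cdot\kappa)(y) = \gamma;\kappa(y)$.
\end{definition}

\begin{remark}
This is the definition in \cite[\S4.3]{mz15isbell} with its abbreviations written out.
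There, judgments form a category $\cT^\sharp$, with a morphism $(\gamma,\delta) : (P',\,\rs\gamma;e;\rs\delta,\,R') \to (P,e,R)$ for all $\gamma : P' \to P$ and $\delta : R \to R'$.
The presheaf $\cD^\sharp$ sends a judgment to its set of derivations, with $(\gamma,\delta)$ acting by $\alpha \mapsto \gamma;\alpha;\delta$.
The bracket ${\circledast} : B^+ \times B^- \to \cT^\sharp$ sends $((P,c),(d,R))$ to $(P,\,c;d,\,R)$ and $(\gamma,\delta)$ to itself.
The dual of $\phi$ is defined by precomposing the residual $F \mapsto \Nat(\phi,F^*\cD^\sharp)$ with the curried bracket, and similarly for $\psi$.
That is,
$$
\dualL{\phi}(d,R) = \Nat\bigl(\phi,\ \cD^\sharp(- \circledast (d,R))\bigr),
\qquad
\dualR{\psi}(P,c) = \Nat\bigl(\psi,\ \cD^\sharp((P,c) \circledast -)\bigr).
$$
Since $(\gamma,\id)$ acts by $\gamma;-$ and $(\id,\delta)$ acts by $-;\delta$, these are the sets and actions of Definition~\ref{defn:dual}.
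\end{remark}

\section{Duality and its consequences}
\label{sec:duality}

\subsection{The duality theorem}
\label{sec:theorem}

A derivation into $Q$ can be composed with a derivation out of $Q$.
The two isomorphisms are the two curryings of this one operation.

\begin{theorem}\label{thm:duality}
Let $\rs : \cD \to \cT$ be any functor, and let $Q \refs B$.
Then the maps
\begin{align*}
Q^- &\to \dualL{(Q^+)}, & \alpha &\mapsto (\beta \mapsto \beta;\alpha), \\
Q^+ &\to \dualR{(Q^-)}, & \beta &\mapsto (\alpha \mapsto \beta;\alpha)
\end{align*}
are isomorphisms of presheaves.
The inverse of each is evaluation at $\id_Q$.
\end{theorem}

\begin{proof}
A morphism $\beta : P \to Q$ of $\cD$ is an element of $Q^+$ at exactly one index, namely $(P,\rs\beta)$.
So an element of $\dualL{(Q^+)}(d,R)$ is just an operation $\theta$ taking each $\beta : P \to Q$ to a morphism $\theta(\beta) : P \to R$, such that
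$$
\rs(\theta(\beta)) = \rs\beta;d
\qquad\text{and}\qquad
\theta(\gamma;\beta) = \gamma;\theta(\beta) \quad\text{for all } \gamma : P' \to P.
$$
Given $\alpha \in Q^-(d,R)$, the operation $\beta \mapsto \beta;\alpha$ satisfies the first equation by functoriality of $\rs$ and the second by associativity, and its value at $\id_Q$ is $\alpha$.
Conversely, given $\theta$, the first equation shows that $\theta(\id_Q) \in Q^-(d,R)$, and the second shows that
$$
\theta(\beta) = \theta(\beta;\id_Q) = \beta;\theta(\id_Q).
$$
Hence the first map is a bijection at each $(d,R)$.
It is natural because $\beta;(\alpha;\delta) = (\beta;\alpha);\delta$.

The other half is the mirror image.
An element of $\dualR{(Q^-)}(P,c)$ is an operation $\kappa$ taking each $\alpha : Q \to R$ to $\kappa(\alpha) : P \to R$, with $\rs(\kappa(\alpha)) = c;\rs\alpha$ and $\kappa(\alpha;\delta) = \kappa(\alpha);\delta$.
Each $\beta \in Q^+(P,c)$ gives such an operation $\alpha \mapsto \beta;\alpha$, with value $\beta$ at $\id_Q$.
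Conversely $\kappa(\id_Q) \in Q^+(P,c)$ and $\kappa(\alpha) = \kappa(\id_Q;\alpha) = \kappa(\id_Q);\alpha$.
Naturality is $(\gamma;\beta);\alpha = \gamma;(\beta;\alpha)$.
\end{proof}

\begin{remark}
When $\cT = 1$, the first isomorphism reads $\cD(Q,R) \cong \Nat(\cD(-,Q),\cD(-,R))$, and says that the Yoneda embedding is fully faithful.
Every proof of Theorem~\ref{thm:duality} therefore proves that fact.
The proof above adds to the textbook argument for this special case only the check that $\beta;\alpha$ and $\theta(\id_Q)$ lie over the right morphisms of $\cT$.
This takes one use of each of the two axioms for a functor.
\end{remark}

\begin{remark}
Another route to the theorem goes through the Isbell adjunction of a profunctor \cite{willerton}, here $((P,c),(d,R)) \mapsto \cD(P,\,c;d,\,R)$.
It is a well-known consequence of the Yoneda lemma that such an adjunction takes representables to the rows and columns of the profunctor (compare \cite[\S2.3]{gjst} in the real-valued setting).
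One would then show that $Q^+$ and $Q^-$ are representable over $B^+$ and $B^-$, and identify the corresponding row and column.
This is the closest argument to ours, and the calculation in \cite{mz15isbell} can be read as a formal version of it.
It produces the same isomorphisms, each as a composite of three.
Working in $\cD$ removes the intermediate presheaves and the appeal to a general lemma.
\end{remark}

\begin{example}
Suppose that $\rs$ is faithful, as it is for Hoare Logic when proofs of the same triple are identified.
The equation $\theta(\gamma;\beta) = \gamma;\theta(\beta)$ is then automatic, since both sides derive the same judgment.
What is left of the proof is the argument with $\mathsf{skip}$ from the Introduction.
\end{example}

\subsection{Negative encodings characterize pushforwards}
\label{sec:encodings}

Let $P \refs A$ and $c : A \to B$.
A refinement $Q \refs B$ is a \definand{pushforward} of $P$ along $c$ if there is a derivation $\iota \in \cD(P,c,Q)$ such that
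\begin{equation}\label{eqn:push}
\cD(Q,d,R) \to \cD(P,\,c;d,\,R), \qquad \alpha \mapsto \iota;\alpha
\end{equation}
is a bijection for all $(d,R)$.

Composition with $c$ gives functors
$$
c^+ : A^+ \to B^+, \quad (P',e) \mapsto (P',\,e;c),
\qquad\qquad
c^- : B^- \to A^-, \quad (d,R) \mapsto (c;d,\,R),
$$
which leave the underlying morphisms of $\cD$ unchanged.
We write $c^+_!\phi$ for the pushforward of a presheaf $\phi$ along $c^+$.
This is its left Kan extension \cite[X.3]{maclane}, defined by a bijection $\Nat(c^+_!\phi,\omega) \cong \Nat(\phi,(c^+)^*\omega)$ natural in $\omega$.

In the next statement, the implications from (a) to (b) and (c) are Proposition~4.12 of \cite{mz15isbell}, and we deduce them from the duality theorem in essentially the same way.
The converses are not stated there.

\begin{proposition}
For $P \refs A$, $c : A \to B$ and $Q \refs B$, the following are equivalent:
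\begin{enumerate}
\item[(a)] $Q$ is a pushforward of $P$ along $c$;
\item[(b)] $Q^+ \viso \dualR{\bigl((c^-)^*P^-\bigr)}$;
\item[(c)] $Q^+ \viso \dualR{\bigl(\dualL{(c^+_!P^+)}\bigr)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\psi = (c^-)^*P^-$, so that $\psi(d,R) = \cD(P,\,c;d,\,R)$.

(a)$\Rightarrow$(b).
The bijections (\ref{eqn:push}) are natural by associativity, so $Q^- \viso \psi$.
Theorem~\ref{thm:duality} gives $Q^+ \viso \dualR{(Q^-)} \viso \dualR{\psi}$.

(b)$\Leftrightarrow$(c).
Write $\omega_{d,R}$ for the presheaf $(P',e) \mapsto \cD(P',\,e;d,\,R)$, so that $\dualL{\phi}(d,R) = \Nat(\phi,\omega_{d,R})$.
Associativity in $\cT$ gives $(c^+)^*\omega_{d,R} = \omega_{c;d,R}$.
Hence, naturally in $(d,R)$,
$$
\dualL{(c^+_!P^+)}(d,R) \;\cong\; \Nat(P^+,\omega_{c;d,R}) \;=\; \dualL{(P^+)}(c;d,\,R) \;\cong\; \psi(d,R),
$$
where the last step is Theorem~\ref{thm:duality}.
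So the right-hand sides of (b) and (c) are isomorphic.

(b)$\Rightarrow$(a).
Let $f : Q^+ \to \dualR{\psi}$ be an isomorphism.
By Definition~\ref{defn:dual},
$$
\dualR{\psi}(Q,\id_B) = \Nat(\psi,Q^-)
\qquad\text{and}\qquad
\dualR{\psi}(P,c) = \Nat(\psi,\psi).
$$
Put $L = f(\id_Q) : \psi \to Q^-$ and $\iota = f^{-1}(\id_\psi) \in \cD(P,c,Q) = \psi(\id_B,Q)$.
We show that $L$ is inverse to (\ref{eqn:push}).
Naturality of $f$ gives $f(\beta)(y) = \beta;L(y)$ for all elements $\beta$ of $Q^+$ and $y$ of $\psi$.
Taking $\beta = \iota$, we get $\iota;L(y) = y$.
Taking $\beta = L(\iota) \in Q^+(Q,\id_B)$ and using naturality of $L$, we get
$$
f(L(\iota))(y) = L(\iota);L(y) = L(\iota;L(y)) = L(y) = f(\id_Q)(y).
$$
Since $f$ is injective, $L(\iota) = \id_Q$.
Therefore $L(\iota;\alpha) = L(\iota);\alpha = \alpha$ for all $\alpha \in \cD(Q,d,R)$.
\end{proof}

\begin{example}
In Hoare Logic the pushforwards are the strongest postconditions.
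By the proposition, $Q$ is a strongest postcondition of $P$ under $c$ if and only if the following holds for all $P'$ and $c'$: the triple $\triple{P'}{c'}{Q}$ is valid exactly when, for all $d$ and $R$, validity of $\triple{P}{c;d}{R}$ implies validity of $\triple{P'}{c';d}{R}$.
\end{example}

\end{document}
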